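# Closed equations for the spectrum of symmetric and symplectic random matrices

Claude

*Autonomous unpublished manuscript*

Table of contents:

0. Introduction
1. Fredholm Pfaffians and boundary operators
2. The edge of the spectrum and the BKP hierarchy
3. Closed equations at the soft and hard edges
4. Completeness of the hierarchy
5. An equation for a single Pfaffian τ-function
6. Closed equations for Gaussian, Laguerre and bulk ensembles
7. Appendix

## 0. Introduction

The probability that the spectrum of a Gaussian or Laguerre Hermitian matrix lies in a union of intervals satisfies a non-linear PDE in the end points $c_1,\dots,c_r$. So do its limits at the soft and hard edges [ASvM, AvM2]. These equations contain the end points only through the operators

$$D_k=\sum_{i=1}^r c_i^{k+1}\frac{\partial}{\partial c_i},\tag{0.1}$$

and so they keep their form however many intervals there are.

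For real symmetric matrices, Adler and van Moerbeke [AvM1] identified the matrix integrals with τ-functions of the Pfaff lattice, and obtained an equation of another kind. For the weight $e^{-z^2/2}$, even size $N$ and $F=\log P_N$, it reads

$$\big(D_{-1}^4+4(2N-1)D_{-1}^2+3D_0^2+6D_0-4D_{-1}D_1\big)F+6(D_{-1}^2F)^2=3N(N-1)\Big(\frac{P_{N+2}P_{N-2}}{P_N^2}-1\Big).\tag{0.2}$$

They also treated the Laguerre weight and, in [AvM2], the Jacobi and symplectic ensembles. Each of these equations ties together three unknown probabilities. In a scaling limit the three coincide while the factor on the right diverges, so that finite-size corrections enter.

*Does one probability, on its own, satisfy a PDE, and which integrable system governs it when $N=\infty$?*

We answer this for the symmetric ($\beta=1$) and symplectic ($\beta=4$) ensembles. Let $\sigma$ be a step function with fixed values and with jumps at $c_1,\dots,c_r$, and set

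$$P=\mathbb E\prod_i\big(1-\sigma(z_i)\big),\qquad F=\log P,\tag{0.3}$$

the product running over the distinct eigenvalues. When $\sigma$ is the indicator of the complement of $E$, this is the probability that the spectrum lies in $E$. In general it is the joint generating function of the numbers of eigenvalues in the intervals. Equations for $F$ are understood where $P\ne0$.

At the edges, the Pfaff lattice gives way to the BKP hierarchy, which has no lattice index. At the **soft edge**, for both values of $\beta$ and any number of intervals,

$$\begin{aligned}&\big(D_{-1}^6-5D_{-1}^3D_0-5D_0^2+9D_{-1}D_1+18D_{-1}^3-15D_0\big)F\\&\quad+30\,(D_{-1}^2F)\,(D_{-1}^4F-D_{-1}D_0F)+60\,(D_{-1}^2F)^3+36\,(D_{-1}F)(D_{-1}^2F)=0.\end{aligned}\tag{0.4}$$

The **hard edge** has a companion equation (3.1). Each is the first member of an infinite hierarchy (Theorem 2.1). For $\beta=1$ this hierarchy is complete: it generates every polynomial equation in the $D_k$-derivatives of $F$ that holds for all unions of intervals. In particular, (0.4) and (3.1) are the unique equations of lowest weight (Theorem 4.1).

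For the **Gaussian and Laguerre ensembles of every size**, even or odd, and in the **bulk**, we obtain a closed sixth-order equation

$$15\big((\partial_1H_4)^2-4H_5^2\big)=16\,H_4H_6,\tag{0.5}$$

whose four ingredients are explicit differential polynomials in $F$ (Theorem 6.1). In the case (0.2), $H_4$ is the left hand side plus $3N(N-1)$, and $\partial_1H_4=-D_{-1}H_4$.

The closest earlier result at finite size is due to Bonzom, Chapuy and Dołęga [BCD]. While counting maps, they removed the neighbouring τ-functions from the hierarchy by differentiating and combining three of its equations, one of which already has order six. Together with the Virasoro constraints, their identity would give a closed equation at finite $N$. Equation (0.5) needs no such differentiation, and its proof extends to the bulk.

For $N=\infty$ and one interval, there are Painlevé formulae [TW1, FW]. For several intervals, the method of [TW1] introduces auxiliary unknowns whose number grows with $r$; see [BJ] for recent Riemann–Hilbert descriptions of Fredholm Pfaffians. We know of no earlier closed PDE in the operators (0.1) for the limiting ensembles with $\beta=1,4$.

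The BKP hierarchy comes from [DJKM], and reading its first equation as a Pfaffian identity is Hirota's technique [H]. The factor $(z-w)/(z+w)$ typical of BKP is visible in the contour integrals for the soft edge kernels in [BBCS]. What we add is that the operators (0.1) alone produce all the BKP derivatives.

## 1. Fredholm Pfaffians and boundary operators

In this section we recall the limiting ensembles and show how the $D_k$ act on them. Put $(\delta,\kappa)=(1,\frac12)$ for $\beta=1$ and $(\delta,\kappa)=(0,\frac14)$ for $\beta=4$. To a smooth skew-symmetric function $Q(x,y)$ attach

$$K_Q(x,y)=\begin{pmatrix}\partial_x\partial_yQ&\partial_xQ\\ \partial_yQ&Q-\frac\delta2\operatorname{sgn}(x-y)\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

$$\mathcal P(Q)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\operatorname{Pf}\big(K_Q(x_i,x_j)\big)_{i,j=1}^n\prod_{i=1}^n\sigma(x_i)\,dx_i.\tag{1.1}$$

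The limiting ensembles are Pfaffian point processes; see [TW2] and [DGKV, Theorems 1.1, 1.4, 1.6]. After a change of coordinate, the matrix kernels given there are $K_Q\Omega$. Thus $P=\mathcal P(Q)$, with $Q$ as follows.

In the **bulk**, scaled to density $2\kappa/\pi$, we take $\sigma$ of compact support, and

$$Q(x,y)=\frac{2\kappa}{\pi}\int_0^{x-y}\frac{\sin t}{t}\,dt.\tag{1.2}$$

At the **edges**, we take $\sigma$ vanishing near $x=-\infty$, and

$$Q(x,y)=\int_0^\infty\big(\Psi(x+u)\Psi'(y+u)-\Psi'(x+u)\Psi(y+u)\big)du,\qquad\Psi(x)=\sqrt\kappa\Big(\delta-\int_x^\infty\psi\Big).\tag{1.3}$$

Equivalently, $Q(x,x)=0$ and

$$\partial_xQ=2C(x,y)+\Psi'(x)\Psi(y),\qquad C(x,y)=\int_0^\infty\Psi'(x+u)\Psi'(y+u)\,du.\tag{1.4}$$

At the soft edge, $x=z$ is the scaled eigenvalue and $\psi=\mathrm{Ai}$. At the hard edge, the scaled eigenvalue is $z=e^{-x}$ and

$$\psi(x)=\sqrt z\,J_\nu(2\sqrt z),\qquad \nu>-1.$$

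The $D_k$ always refer to the coordinate $z$. The weight $z^ae^{-z}$ gives $\nu=2a+1$ for $\beta=1$, and its square gives $\nu=2a-1$ for $\beta=4$.

*Remark.* In [DGKV], where $a>0$, the hard edge kernel is written in the variable $4z$, with the Bessel kernel of index $2a$. One passes to (1.4) by means of $J_{\nu-1}-J_{\nu+1}=2J_\nu'$ and

$$s\int_0^1uJ_{\nu-1}(su)J_{\nu-1}(tu)\,du-t\int_0^1uJ_\nu(su)J_\nu(tu)\,du=J_\nu(s)J_{\nu-1}(t).$$

Our proofs use only the series (1.1), and apply to all $\nu>-1$.

We work on a half-line containing the support of $\sigma$. Call a smooth skew-symmetric $Q$ *admissible* if, for some $\gamma>0$,

$$\partial_x^i\partial_y^jQ=O\big(w_i(x)w_j(y)\big),\qquad w_0=1,\quad w_i(x)=e^{-\gamma x}\ \ (i\ge1).$$

Call a function $f$ admissible if $f^{(i)}=O(w_i)$. In the bulk, only smoothness is required. The kernels above are admissible. So is

$$(f\wedge g)(x,y)=f(x)g(y)-g(x)f(y)$$

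when $f$ and $g$ are. Hadamard's inequality bounds the Pfaffian in (1.1) by

$$\mathrm{const}^n\,(2n)^{n/2}\prod_ie^{-\gamma x_i}.\tag{1.5}$$

Hence $\mathcal P$ is entire on each finite-dimensional space of admissible kernels.

For a smooth $v$ whose derivatives of all orders grow at most polynomially, write

$$D_v=\sum_i v(c_i)\frac{\partial}{\partial c_i},\qquad L_vf=vf',\qquad L_vQ=\big(v(x)\partial_x+v(y)\partial_y\big)Q.$$

In $D_v$ the jumps of $\sigma$ are read in the coordinate $x$.

**Proposition 1.1.** *For admissible $Q$ and $f_1,\dots,f_{2m}$, the bracket*

$$[f_1\wedge\dots\wedge f_{2m}]:=\partial_{s_1}\cdots\partial_{s_m}\mathcal P\Big(Q+\sum_{a=1}^ms_a\,f_{2a-1}\wedge f_{2a}\Big)\Big|_{s=0},\qquad[1]:=P=\mathcal P(Q),$$

*is multilinear and alternating, and obeys Wick's formula*

$$P^{m-1}[f_1\wedge\dots\wedge f_{2m}]=\operatorname{Pf}\big([f_a\wedge f_b]\big).\tag{1.6}$$

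*If $L_vQ=\omega$ is a finite sum of kernels $f\wedge g$ with admissible $f,g$, then*

$$D_v[\alpha]=[\,\omega\wedge\alpha+L_v\alpha\,],\tag{1.7}$$

*where $L_v$ acts on exterior products $\alpha$ as a derivation.*

**Lemma 1.2.** *For every admissible $Q$, one has $D_v\mathcal P(Q)=\frac{d}{ds}\mathcal P(Q+sL_vQ)\big|_{s=0}$.*

*Proof.* Let $R_n$ be the Pfaffian in (1.1). As $x_i\to x_j$, the first rows of blocks $i$ and $j$ become equal, because they contain no sign function. So $R_n$ tends to zero on the diagonals, and it is continuous and piecewise smooth. The fundamental theorem of calculus, applied in each variable, gives

$$D_v\int R_n\prod\sigma(x_i)dx_i=\int\sum_i\partial_{x_i}\big(v(x_i)R_n\big)\prod\sigma(x_i)dx_i.$$

In each monomial of $R_n$, exactly one factor carries a derivative in $x_i$. Since $(v\partial+v')\partial=\partial\, v\partial$, the operator $\sum_i\partial_{x_i}v(x_i)$ acts off the diagonals as the variation $Q\mapsto L_vQ$ in each factor in turn. The bound (1.5) justifies termwise differentiation in the $c_i$ and in $s$. ∎

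The lemma can be iterated with arbitrary $v$, so $\mathcal P(Q)$ is smooth in the $c_i$.

*Proof of Proposition 1.1.* First replace $\sigma(x)dx$ by a finite sum of masses $\sigma_k$ at points $x_k$. Then (1.1) is the minor expansion of $\operatorname{Pf}S$, where $S$ has blocks

$$S_{kl}=\delta_{kl}\Omega^{-1}-\sqrt{\sigma_k}\,K_Q(x_k,x_l)\sqrt{\sigma_l}.$$

Let $u_a$ be the vector with blocks $\sqrt{\sigma_k}\,(f_a'(x_k),f_a(x_k))^\top$. Adding $s f_a\wedge f_b$ to $Q$ subtracts $s(u_au_b^\top-u_bu_a^\top)$ from $S$. For invertible $S$, the Schur complement formula for Pfaffians gives

$$[f_1\wedge\dots\wedge f_{2m}]=\operatorname{Pf}S\cdot\operatorname{Pf}\big(u_a^\top S^{-1}u_b\big).\tag{1.8}$$

This proves alternation and (1.6), also for singular $S$ by continuity. Now let the masses run through Riemann sums for $\sigma(x)dx$. The $R_n$ are continuous and satisfy (1.5), so the series converge locally uniformly in $s$, and both properties pass to the limit.

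For (1.7), apply Lemma 1.2 to $Q+\sum s_af_{2a-1}\wedge f_{2a}$ and take the coefficient of $s_1\cdots s_m$. ∎

## 2. The edge of the spectrum and the BKP hierarchy

Here we treat the two edges together. Set

$$\zeta(x)=x\quad\text{(soft)},\qquad\zeta(x)=-e^{-x}\quad\text{(hard)},\qquad X_k=D_{\zeta^k}\quad(k\ge0).$$

Thus $X_k=D_{k-1}$ at the soft edge, and $X_k=(-1)^{k+1}D_k$ at the hard edge. Give $X_k$ the *weight* $2k+1$. The $X_k$ span a Lie algebra whose bracket lowers the weight. Every product of them is therefore a combination of *ordered monomials* $X_0^{n_0}X_1^{n_1}\cdots$.

**Theorem 2.1.** *At each edge, the span of the ordered monomials has a basis $\Pi_{i_1\dots i_{2m}}$, indexed by $i_1>\dots>i_{2m}\ge0$ and of weight $i_1+\dots+i_{2m}$, with $\Pi_\emptyset=1$, such that*

$$P^{m-1}\,\Pi_{i_1\dots i_{2m}}P=\operatorname{Pf}\big(\Pi_{i_ai_b}P\big)_{a<b}.\tag{2.1}$$

*The operators $\Pi$ depend neither on $\beta$ nor on $\sigma$. At the hard edge they depend on $\nu^2$.*

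Put $e_j=\Psi^{(j)}$ and $\mu=(1-\nu^2)/4$. Differentiating the Airy and Bessel equations gives, for $j\ge0$,

$$\zeta e_{j+1}=e_{j+3}-je_j\quad\text{(soft)},\qquad\zeta e_{j+1}=(\partial+1)^j(e_3+e_2+\mu e_1)\quad\text{(hard)}.\tag{2.2}$$

So multiplication by $\zeta$ preserves the span of $e_1,e_2,\dots$, and raises the top index by two.

**Lemma 2.2.** *For $k\ge0$,*

$$L_{\zeta^k}Q=\omega_k:=\zeta^ke_1\wedge e_0-2\sum_{i+j=k-1}\zeta^ie_2\wedge\zeta^je_1.\tag{2.3}$$

*Proof.* Take $e_2(x+u)e_1(y+u)-e_1(x+u)e_2(y+u)$, multiplied by $e^u$ at the hard edge. By (2.2), its $u$-derivative is $(\zeta(x)-\zeta(y))e_1(x+u)e_1(y+u)$. It vanishes at $u=\infty$: at the hard edge the leading terms cancel and leave $O(e^{-(\nu+1)u})$. Hence

$$(\zeta(x)-\zeta(y))\,C=-e_2\wedge e_1.$$

By (1.4) and skew-symmetry, $L_{\zeta^k}Q=2(\zeta(x)^k-\zeta(y)^k)C+\zeta^ke_1\wedge e_0$, and (2.3) follows. ∎

*Proof of Theorem 2.1.* Let $\Lambda$ be the even part of the exterior algebra on $e_0,e_1,\dots$. Write $(i_1\dots i_{2m})=e_{i_1}\wedge\dots\wedge e_{i_{2m}}$, and give this element the weight $\sum i_a$. By (1.7),

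$$X_k[\alpha]=[\hat X_k\alpha],\qquad\hat X_k\alpha:=\omega_k\wedge\alpha+L_{\zeta^k}\alpha.$$

By (2.2), $\hat X_k$ maps $\Lambda$ to itself. Its part of highest weight is

$$T_{2k+1}\alpha=\theta_k\wedge\alpha+d_k\alpha,\qquad\theta_k=(2k+1,0)-2\sum_{i+j=k-1}(2i+2,2j+1),$$

where $d_k$ is the derivation $e_j\mapsto e_{j+2k+1}$.

We claim that the elements $T_1^{n_0}T_3^{n_1}\cdots1$ form a basis of $\Lambda$. Map $\Lambda$ into the algebra of alternating rational functions by $e_j\mapsto z^j$. Then

$$\theta_k\mapsto(z^{2k+1}+w^{2k+1})\,q,\qquad q=\frac{z-w}{z+w}.$$

Let $\iota(\alpha)$ be the component of $\alpha\wedge\exp q$ in $2n$ variables. Multiplication by a power sum is a derivation of the exterior product, so

$$\iota(T_{2k+1}\alpha)=\Big(\sum_{i=1}^{2n}z_i^{2k+1}\Big)\iota(\alpha).$$

Moreover $\iota(1)$ is Schur's Pfaffian $\prod_{i<j}(z_i-z_j)/(z_i+z_j)\neq0$. Taking $n$ large shows that our elements are linearly independent.

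In a given weight, these elements are counted by partitions into odd parts. The dimension of $\Lambda$ is counted by partitions into distinct parts, with a zero appended when the length is odd. Euler's theorem says that the two numbers agree, which proves the claim.

By triangularity, the elements $\hat X_0^{n_0}\hat X_1^{n_1}\cdots1$ of weight at most $w$ are a basis of the part of $\Lambda$ of weight at most $w$. Expanding $(i_1\dots i_{2m})$ in this basis defines $\Pi_{i_1\dots i_{2m}}$, with $\Pi_{i_1\dots i_{2m}}P=[i_1\dots i_{2m}]$. Now (2.1) is (1.6). ∎

The relations (2.1) are the Pfaffian Plücker relations of the BKP hierarchy. To write out the first, put $t_{ij\dots}=T_iT_j\cdots1$ and $\tau_{ij\dots}=[t_{ij\dots}]$. Since $\hat X_0=T_1$, each index $1$ stands for a derivative $X_0$. The definition of the $T$'s gives

$$\begin{aligned}t_1&=(10),&t_{11}&=(20),\\t_{111}&=(30)+(21),&t_3&=(30)-2(21),\\t_{1^4}&=(40)+2(31),&t_{13}&=(40)-(31),\\t_{1^5}&=(50)+3(41)+2(32),&t_{113}&=(50)-(32),\\t_5&=(50)-2(41)+2(32),&t_{15}&=(60)-(51)+2(3210),\\t_{1^6}&=(60)+4(51)+5(42)+2(3210),&t_{1113}&=(60)+(51)-(42)-(3210),\\t_{33}&=(60)-2(51)+2(42)-4(3210).\end{aligned}\tag{2.4}$$

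**Proposition 2.3.** *Let a prime denote $X_0$, and put*

$$\Phi_3=\tau_3/P,\qquad\Phi_5=\tau_5/P,\qquad\Phi_{33}=\tau_{33}/P-\Phi_3^2.$$

*The relation (2.1) with indices $3,2,1,0$ is equivalent to*

$$F^{(6)}+30F''F^{(4)}+60F''^3-5\Phi_3'''-30F''\Phi_3'-5\Phi_{33}+9\Phi_5'=0.\tag{2.5}$$

*Proof.* The left hand side, multiplied by $P^2$, equals

$$\begin{aligned}&P(\tau_{1^6}-5\tau_{1113}-5\tau_{33}+9\tau_{15})-\tau_1(6\tau_{1^5}-15\tau_{113}+9\tau_5)\\&\qquad+15\tau_{11}(\tau_{1^4}-\tau_{13})-5(2\tau_{111}+\tau_3)(\tau_{111}-\tau_3).\end{aligned}$$

By (2.4), this is, term by term, $45\big(P[3210]-[10][32]+[20][31]-[30][21]\big)$. ∎

## 3. Closed equations at the soft and hard edges

It remains to express the three $\Phi$'s through the boundary operators.

**Theorem 3.1 (Soft edge).** *For $\beta=1$ and $\beta=4$, and any step function $\sigma$ vanishing near $-\infty$, the function $F$ satisfies (0.4).*

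*Proof.* Formulae (2.2)–(2.4) give

$$\hat X_11=t_3,\qquad\hat X_21=t_5-2t_{11},\qquad\hat X_1t_3=t_{33}-3t_3.$$

Therefore

$$\Phi_3=X_1F,\qquad\Phi_5=X_2F+2F''+2F'^2,\qquad\Phi_{33}=X_1^2F+3X_1F.$$

Insert these in (2.5), with $X_k=D_{k-1}$. ∎

*Remark.* To first order in $\sigma$, equation (0.4) says that the density $R$ of eigenvalues satisfies

$$R^{(5)}-5xR'''+3R''+4x^2R'-2xR=0.$$

Up to scaling, this is the equation of Rahman and Forrester [RF].

**Theorem 3.2 (Hard edge).** *For $\beta=1$ and $\beta=4$, and any step function $\sigma$ on $(0,\infty)$ of bounded support, put*

$$G=D_0F+\frac{\nu^2-1}{8},\qquad W=D_1F,\qquad G_k=D_0^kG,\qquad W_k=D_0^kW.$$

*Then*

$$\begin{aligned}&G_5-5G_4+(7-10G+30G_1)G_3-(3-16G+60G_1)G_2\\&\quad+(16G^2-6G)G_1+(26-60G)G_1^2+60G_1^3\\&\quad+5W_3-26W_2+(41-16G+30G_1)W_1-(20-20G+36G_1)W\\&\quad-5D_1W+(9D_0-15)D_2F=0.\end{aligned}\tag{3.1}$$

*Proof.* By (2.2),

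$$\begin{aligned}L_\zeta e_0&=e_3+e_2+\mu e_1,\\L_\zeta e_1&=e_4+2e_3+(1+\mu)e_2+\mu e_1,\\L_\zeta e_2&=e_5+3e_4+(3+\mu)e_3+(1+2\mu)e_2+\mu e_1,\\L_\zeta e_3&=e_6+4e_5+(6+\mu)e_4+(4+3\mu)e_3+(1+3\mu)e_2+\mu e_1.\end{aligned}$$

With (2.3) and (2.4), this yields

$$\begin{aligned}\hat X_11&=t_3+t_{11}+\mu t_1,\\\hat X_21&=t_5+4t_{13}+(2\mu+\tfrac73)t_3+\tfrac83t_{111}+(2+4\mu)t_{11}+\mu(\mu+2)t_1,\\\hat X_1t_3&=t_{33}+3t_5+t_{113}+(6+\mu)t_{13}+(2+3\mu)t_3+2t_{111}+(1+3\mu)t_{11}+\mu t_1.\end{aligned}$$

Take brackets, divide by $P$, and solve the three relations in turn. In the last one, use $X_1\tau_3/P=X_1\Phi_3+W\Phi_3$ and $X_1X_0=(X_0+1)X_1$. With $g=F'+\mu/2$, the result is

$$\begin{aligned}\Phi_3&=W-g'-g^2+\tfrac14\mu^2,\\\Phi_5&=X_2F-4W'-(4g+\tfrac73)W+\tfrac43g''+(4g+\tfrac13)g'+\tfrac43g^3+\tfrac13g^2-\tfrac16\mu^3-\tfrac1{12}\mu^2,\\\Phi_{33}&=X_1W-3X_2F-2W''+4(1-g)W'+4(1+g)W+g'''+4gg''+4g^2g'+2g'^2.\end{aligned}$$

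Equation (2.5) becomes

$$\begin{aligned}&g^{(5)}+5g^{(4)}+(7+10g+30g')g'''+(3+16g+60g')g''\\&\quad+(16g^2+6g)g'+(26+60g)g'^2+60g'^3-5W'''-26W''\\&\quad-(41+16g+30g')W'-(20+20g+36g')W-5X_1W+(9X_0+15)X_2F=0.\end{aligned}$$

Finally substitute $X_0=-D_0$, $X_1=D_1$, $X_2=-D_2$ and $g=-G$. ∎

*Remark.* For $\beta=1$ and the gap $(0,c)$, the classical laws $F=-c/2$ ($\nu=1$) and $F=-c/2-\sqrt c$ ($\nu=0$) both solve (3.1), as substitution shows.

## 4. Completeness of the hierarchy

By a *universal equation* we mean a polynomial, with constant coefficients, in the derivatives $X_0^{n_0}X_1^{n_1}\cdots F$ of positive order, which vanishes whenever $\sigma$ is the indicator of a finite union of bounded intervals. Its weight is the largest total weight of its monomials.

**Theorem 4.1.** *Let $\beta=1$. At each edge, the ideal of universal equations is generated by the relations (2.1), divided by $P^m$. In particular, there is no non-zero universal equation of weight less than six. Up to a constant factor, (0.4) and (3.1) are the only ones of weight six.*

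**Lemma 4.2.** *For $\beta=1$, the quantities $m_{ij}=[ij]/P$, $i>j\ge0$, are algebraically independent as functions of the union of intervals.*

*Proof.* Fix $d$. The function $\psi$ satisfies no linear ODE with constant coefficients, since it is not an exponential polynomial. So the analytic functions $e_0',\dots,e_d'$ are linearly independent, and so are $e_0,\dots,e_d$. In the interior of a compact interval $I$, choose points $x_0,\dots,x_d$ and $y_0,\dots,y_d$ with

$$\det\big(e_j(x_l)\big)\ne0,\qquad\det\big(e_j'(y_l)\big)\ne0.\tag{4.1}$$

Let $\mathcal J$ be the family of finite unions $J\subset I$ of open intervals that contain all the $x_l$ and have total length less than a small number $\eta$.

For $\sigma=1_J$, define $\tilde e_j=(\varphi_j,E_j)^\top$ by the Neumann series for

$$\tilde e_j(x)=\binom{e_j'(x)}{e_j(x)}+\int_JK_Q(x,y)\,\Omega\,\tilde e_j(y)\,dy.$$

Expanding $S^{-1}$ in (1.8) and passing to the limit gives $m_{ij}=\int_J(e_i',e_i)\,\Omega\,\tilde e_j$. This series shows that removing $(x,x+h)$ from $J$ changes $m_{ij}$ by

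$$-h\,\tilde e_i(x)^\top\Omega\,\tilde e_j(x)+o(h)=h\,(\varphi_iE_j-E_i\varphi_j)(x)+o(h).\tag{4.2}$$

In components, the integral equation reads

$$\begin{aligned}\varphi_j(x)&=e_j'(x)+\int_J\big(\partial_xQ\;\varphi_j(y)-\partial_x\partial_yQ\;E_j(y)\big)dy,\\E_j(x)&=e_j(x)+\int_J\big((Q-\tfrac12\operatorname{sgn}(x-y))\varphi_j(y)-\partial_yQ\;E_j(y)\big)dy.\end{aligned}$$

Hence $\varphi_j$ is analytic, and $E_j'=(1-1_J)\varphi_j$. In particular, *$E_j$ is constant on each component of $J$*. Also $\varphi_j=e_j'+O(\eta)$ and $E_j=e_j+O(\eta)$, uniformly on $I$. By (4.1), for small $\eta$ the $\varphi_j$ are linearly independent and the matrix $(E_j(x_l))$ is invertible, for every $J\in\mathcal J$.

Suppose a non-zero polynomial $\mathcal R$ in the $m_{ij}$, $i\le d$, vanishes on $\mathcal J$, and choose it of least degree. Fix $J\in\mathcal J$, and extend $\gamma_{ij}=\partial\mathcal R/\partial m_{ij}$, evaluated at $J$, to a skew matrix.

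Removing a short interval that avoids the $x_l$ keeps $J$ in $\mathcal J$. So (4.2) gives

$$\sum_{i,j}\gamma_{ij}\,\varphi_i(x)E_j(x_l)=0$$

for $x$ near $x_l$, and then on all of $I$ by analyticity. It follows that all $\gamma_{ij}$ vanish. Thus every partial derivative of $\mathcal R$ vanishes on $\mathcal J$. By minimality $\mathcal R$ is a non-zero constant, which is absurd. ∎

*Proof of Theorem 4.1.* The ordered derivatives of $F$, those of $P$ divided by $P$, and the ratios $m_{i_1\dots i_{2m}}=\Pi_{i_1\dots i_{2m}}P/P$ are three systems of free generators of one polynomial ring. The substitutions between them respect the filtration by weight.

Modulo (2.1), every polynomial reduces to a polynomial in the $m_{ij}$. For a universal equation, this remainder is zero by Lemma 4.2. Finally, the only generator of weight at most six with more than two indices is $m_{3210}$, whose weight is exactly six. ∎

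## 5. An equation for a single Pfaffian τ-function

We turn to finite $N$. Let $\rho$ be any weight for which the moments below exist. The eigenvalue density is proportional to

$$|\Delta(z)|\prod_{i=1}^N\rho(z_i)\quad(\beta=1),\qquad\Delta(z)^4\prod_{i=1}^N\rho(z_i)^2\quad(\beta=4).$$

Put $(n,\epsilon)=(N,1)$ and $(n,\epsilon)=(2N,-1)$, respectively. We evaluate symmetric functions on the $n$ eigenvalues counted with multiplicity, so each $z_i$ is doubled when $\beta=4$. Let $p_k$ be the power sums, with $p_0=n$, and set

$$\langle\phi\rangle=\mathbb E\Big(\phi\prod_{i=1}^N(1-\sigma(z_i))\Big).$$

Up to a constant, the Pfaffian τ-function of [AvM1, AvM2] is the formal series $\tau(t)=\langle\exp\sum t_kp_k\rangle$. Write $\partial_k=\partial/\partial t_k$ and $F_{kl\dots}=\partial_k\partial_l\cdots\log\tau$. Define

$$\begin{aligned}H_4&=F_{1111}+6F_{11}^2+3F_{22}-4F_{13},\\H_5&=F_{1112}+6F_{11}F_{12}+2F_{23}-3F_{14},\\H_6&=F_{1^6}+15F_{11}F_{1111}+15F_{11}^3+\tfrac{45}4(F_{111}^2-F_{12}^2)\\&\qquad-5F_{1113}-15F_{11}F_{13}-5F_{33}+9F_{15}.\end{aligned}\tag{5.1}$$

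All expressions are evaluated at $t=0$ after differentiation. For a partition $\lambda=(k_1,k_2\,|\,l_1,l_2)$ in Frobenius notation, let

$$\Gamma_\lambda=\langle1\rangle\langle s_\lambda\rangle-\det\big(\langle s_{(k_a|l_b)}\rangle\big)_{a,b=1}^2.$$

For Hermitian matrices these quantities vanish, by the Giambelli form of the KP hierarchy. Here they form a matrix of rank at most one. Related Pfaffian formulae for characteristic polynomials appear in [BS].

**Theorem 5.1.** *For $\beta=1,4$ and every $N\ge1$, $\Gamma_{(k_1,k_2|l_1,l_2)}$ is a function of $(k_1,k_2)$ times a function of $(l_1,l_2)$. In particular,*

$$\Gamma_{(2,2)}\,\Gamma_{(3,2,1)}=\Gamma_{(3,2)}\,\Gamma_{(2,2,1)}.\tag{5.2}$$

*In terms of (5.1), this is equation (0.5).*

*Proof.* We use de Bruijn's formulae [dB], applied to the alternant $s_\lambda\Delta$ or to its confluent form. They show that $\langle s_\lambda\rangle$ is a constant, independent of $\lambda$, times the Pfaffian of one skew moment matrix on the word

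$$(\lambda_1+n-1,\ \lambda_2+n-2,\ \dots,\ \lambda_n).$$

When $n$ is odd, one fixed extra letter is appended to every word.

If $l_1\ge n$, then $\Gamma_\lambda=0$. Otherwise put $b_a=n-1-l_a$ and $d_a=n+k_a$. In the word of the empty partition, replacing $n-1-l$ by $n+k$ gives $(-1)^l\langle s_{(k|l)}\rangle$. Replacing $b_1$ by $d_1$ and $b_2$ by $d_2$ gives $(-1)^{l_1+l_2}\langle s_\lambda\rangle$.

Let $U$ be the word of the empty partition with $b_1,b_2$ deleted. Tanner's identity (see [K]) states that

$$\begin{aligned}&\operatorname{Pf}(Ub_1b_2)\operatorname{Pf}(Ud_1d_2)-\operatorname{Pf}(Ud_1b_2)\operatorname{Pf}(Ub_1d_2)+\operatorname{Pf}(Ub_1d_1)\operatorname{Pf}(Ud_2b_2)\\&\qquad=\operatorname{Pf}(U)\operatorname{Pf}(Ub_1b_2d_1d_2).\end{aligned}$$

The left side is a constant times $(-1)^{l_1+l_2}\Gamma_\lambda$. On the right, the first factor depends only on $(l_1,l_2)$. The second depends only on $(k_1,k_2)$, up to a sign determined by $(l_1,l_2)$. This proves the factorization.

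Taking both pairs in $\{(1,0),(2,0)\}$ gives (5.2). Substituting (7.1) of the appendix turns it into (0.5). ∎

## 6. Closed equations for Gaussian, Laguerre and bulk ensembles

We now trade the $t$-derivatives for boundary derivatives. Consider the operators on symmetric functions

$$V_k=\sum_{j\ge1}jp_{j+k}\frac{\partial}{\partial p_j}+\frac12\sum_{j=0}^kp_jp_{k-j}+\frac\epsilon2(k+1)p_k+h_k,\tag{6.1}$$

with the following data, where $\mathrm i=\sqrt{-1}$.

| Ensemble | $h_k$ | Range |
|---|---|---|
| Gaussian, $\rho=e^{-z^2/2}$ | $-p_{k+2}$ | $k\ge-1$ |
| Laguerre, $\rho=z^ae^{-z}$ | $ap_k-p_{k+1}$ | $k\ge0$ |
| Bulk, with $p_0=0$ and $\epsilon=1$ for both $\beta$ | $\mathrm i\,p_{k+1}$ | $k\ge0$ |

**Theorem 6.1.** *Let $\beta=1$ or $4$. For the Gaussian and Laguerre ensembles of any size, and in the bulk, $F$ satisfies the closed sixth-order PDE (0.5), with the entries of (5.1) given by (7.2) or (7.3).*

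*In the Gaussian case, put $M=n-\epsilon/2$ and $A_k=D_kF$, and let a prime denote $D_{-1}$. Then $\partial_1H_4=-H_4'$, and*

$$\begin{aligned}H_4&=F^{(4)}+6F''^2+8MF''+3(D_0+2)A_0-4A_1'+3M^2-\tfrac34,\\[2pt]H_5&=A_0'''-\tfrac92F'''+6F''A_0'-9F'F''+M(5A_0'-8F')+2(D_0+3)A_1-3A_2',\\[2pt]H_6&=F^{(6)}+15F''F^{(4)}+15F''^3+\tfrac{45}4(F'''^2-A_0'^2)+10M(F^{(4)}+3F''^2)\\&\quad+16(M^2-3)F''+8M(5A_0-2A_1')+36(A_0''+F''A_0+F'A_0')-30F'^2\\&\quad-5A_1'''-15F''A_1'-5D_1A_1-30A_2+9A_3'.\end{aligned}\tag{6.2}$$

In the bulk the power sums diverge, so $\langle\phi\rangle$ is no longer an average. The next lemma supplies a substitute.

**Lemma 6.2.** *In the bulk there is a linear map $\phi\mapsto\langle\phi\rangle$, from symmetric functions to functions of the $c_i$, with $\langle1\rangle=P$, which satisfies (5.2) and*

$$D_k\langle\phi\rangle=\langle V_k\phi\rangle.\tag{6.3}$$

*Proof.* Let $f_j$ be the polynomial multiple of $e^{\mathrm ix}$ with $f_j'=x^je^{\mathrm ix}$, and let $g_j=\frac{\kappa}{\pi\mathrm i}x^je^{-\mathrm ix}$. Then $x^je^{\mathrm ix}=\mathrm if_j+jf_{j-1}$. For $v=x^{k+1}$, using (1.2), we find

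$$\begin{aligned}L_vf_j&=\mathrm if_{j+k+1}+(j+k+1)f_{j+k},\\ L_vg_j&=-\mathrm ig_{j+k+1}+jg_{j+k},\\L_vQ&=\omega:=\sum_{j=0}^k\big(\mathrm if_{k-j}+(k-j)f_{k-j-1}\big)\wedge g_j.\end{aligned}\tag{6.4}$$

For $\lambda=(k_1,\dots,k_d\,|\,l_1,\dots,l_d)$, define

$$\alpha_\lambda=(-1)^{l_1+\dots+l_d}f_{k_1}\wedge g_{l_1}\wedge\dots\wedge f_{k_d}\wedge g_{l_d},\qquad\langle s_\lambda\rangle=[\alpha_\lambda].$$

By (1.6),

$$\Gamma_{(k_1,k_2|l_1,l_2)}=-(-1)^{l_1+l_2}[f_{k_1}\wedge f_{k_2}]\,[g_{l_1}\wedge g_{l_2}],$$

which gives (5.2). In view of (1.7), it remains to show that $\alpha\mapsto\omega\wedge\alpha+L_v\alpha$ corresponds to $V_k$ under $\alpha_\lambda\leftrightarrow s_\lambda$.

Take an integer $n$ larger than all degrees involved, and form the exterior algebra on the functions $u_m=x^me^{\mathrm ix}$, $m\ge-n$. Let $f_j$ act on it as $u_j\wedge$. Let $g_j$ act as contraction with the dual of $u_{-1-j}$, and as zero if $j\ge n$. These operators anticommute.

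Let $\mathfrak d$ be the derivation extending

$$u_m\mapsto(x^{k+1}u_m)'=\mathrm iu_{m+k+1}+(m+k+1)u_{m+k}.$$

Its commutators with $f_j$ and $g_j$ are given by the first two lines of (6.4). On $\mathbf v=u_{-1}\wedge\dots\wedge u_{-n}$ it acts by

$$\mathfrak d\,\mathbf v=\omega\,\mathbf v-\delta_{k0}\tbinom n2\mathbf v.$$

Therefore

$$\big(\mathfrak d+\delta_{k0}\tbinom n2\big)\alpha\,\mathbf v=(\omega\wedge\alpha+L_v\alpha)\,\mathbf v.$$

As an alternating function of $n$ variables, $\alpha_\lambda\mathbf v$ equals $s_\lambda\Delta\prod x_j^{-n}e^{\mathrm ix_j}$, and $\mathfrak d=\sum_j\partial_{x_j}x_j^{k+1}$. So $\mathfrak d$ acts on $s_\lambda$ by (6.1), with $\epsilon=1$, $p_0=n$ and $h_k=-np_k+\mathrm ip_{k+1}$. For $k\ge1$ the terms containing $n$ cancel, and for $k=0$ they add up to $-\binom n2$. What remains is the bulk operator $V_k$. ∎

*Proof of Theorem 6.1.* At finite $N$, the relations (6.3) are the Virasoro constraints of [AvM1, AvM2]. They follow, for every $N$, by applying $\sum_i\partial_{z_i}z_i^{k+1}$ to $\phi$ times the eigenvalue density and integrating against $\prod(1-\sigma(z_i))$. So (5.2) and (6.3) hold in all three cases, by Theorem 5.1 and Lemma 6.2. The passage from (5.2) to (0.5) is purely algebraic, so it also applies in the bulk.

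The part of $V_k$ of highest degree is multiplication by a non-zero multiple of $p_{k+2}$ in the Gaussian case, and of $p_{k+1}$ otherwise. Hence the ordered monomials in the $V_k$, applied to $1$, form a basis of the symmetric functions.

Thus (6.3) is an invertible substitution between $t$-derivatives and ordered boundary derivatives. It turns (0.5) into a non-zero differential polynomial in $F$, of order six. The appendix carries out the substitution. ∎

## 7. Appendix

**From (5.2) to (0.5).** The Schur functions needed are

$$s_2,s_{11}=\tfrac12(p_1^2\pm p_2),\qquad s_3,s_{111}=\tfrac16p_1^3\pm\tfrac12p_1p_2+\tfrac13p_3,\qquad s_{21}=\tfrac13(p_1^3-p_3),$$

$$s_{22}=\tfrac1{12}(p_1^4+3p_2^2-4p_1p_3),\qquad s_{31}-s_{211}=\tfrac12(p_1^2p_2-p_4),$$

$$s_{32}-s_{221}=\tfrac16p_1^3p_2+\tfrac13p_2p_3-\tfrac12p_1p_4,\qquad s_{311}=\tfrac1{20}p_1^5-\tfrac14p_1p_2^2+\tfrac15p_5,$$

$$s_{321}=\tfrac1{45}(p_1^6-5p_1^3p_3-5p_3^2+9p_1p_5).$$

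Pieri's rule gives $\Gamma_{(3,2)}+\Gamma_{(2,2,1)}=\partial_1\Gamma_{(2,2)}$. Expressing moments through cumulants, one finds

$$\begin{aligned}P^{-2}\,\Gamma_{(2,2)}&=\tfrac1{12}H_4,\\P^{-2}(\Gamma_{(3,2)}+\Gamma_{(2,2,1)})&=\tfrac1{12}(\partial_1H_4+2F_1H_4),\\P^{-2}(\Gamma_{(3,2)}-\Gamma_{(2,2,1)})&=\tfrac16H_5,\\P^{-2}\,\Gamma_{(3,2,1)}&=\tfrac1{45}H_6+\tfrac1{12}(F_1\partial_1H_4+F_1^2H_4).\end{aligned}\tag{7.1}$$

In (5.2) the terms containing $F_1$ cancel, and (0.5) remains.

**The Gaussian substitution.** With $A_k=D_kF$ and a prime for $D_{-1}$, the relations (6.3) give

$$\begin{aligned}&F_1=-F',\qquad F_{11}=n+F'',\qquad F_{1^j}=(-1)^jF^{(j)}\quad(j\ge3),\\&F_2=\tfrac12n(n+\epsilon)-A_0,\qquad F_3=(n+\epsilon)F_1-A_1,\\&F_4=(n+\tfrac32\epsilon)F_2+\tfrac12(F_{11}+F_1^2)-A_2,\\&F_5=(n+2\epsilon)F_3+F_{12}+F_1F_2-A_3,\\&F_{1^{j+1},k}=kF_{1^j,k-1}-F_{1^j,k}'\qquad(j\ge0,\ k\ge2),\\&F_{2,k}=(k-D_0)F_k,\qquad F_{33}=3F_4+(n+\epsilon)F_{13}-D_1F_3.\end{aligned}\tag{7.2}$$

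Inserting these in (5.1), and using $D_0F'=A_0'-F'$ and $D_1F'=A_1'-2A_0$, gives (6.2). The relations $F_{122}=4F_{12}-F_{22}'$ and $F_{113}=3F_{12}-F_{13}'$ show that $\partial_1H_4=-H_4'$.

**The Laguerre and bulk substitution.** Take $b=1$ in the Laguerre case. In the bulk, take $b=-\mathrm i$, $n=a=0$ and $\epsilon=1$. For $k\ge1$ and every non-empty partition $\lambda$, the relations (6.3) give

$$\begin{aligned}bF_1&=\tfrac12n(n+2a+\epsilon)-D_0F,\\bF_{k+1}&=\big(n+a+\tfrac\epsilon2(k+1)\big)F_k+\tfrac12\sum_{j=1}^{k-1}\big(F_{j,k-j}+F_jF_{k-j}\big)-D_kF,\\bF_{1,\lambda}&=(|\lambda|-D_0)F_\lambda,\\bF_{2,k}&=kF_{k+1}+(n+a+\epsilon)F_{1,k}-D_1F_k,\\bF_{33}&=3F_5+(n+a+\tfrac32\epsilon)F_{23}+\tfrac12F_{113}+F_1F_{13}-D_2F_3.\end{aligned}\tag{7.3}$$

In each line, the indices on the right have a smaller sum than those on the left. So (7.3) expresses $H_4$, $\partial_1H_4$, $H_5$ and $H_6$ through $D_0,\dots,D_4$ acting on $F$.
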